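\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{\sc Theorem}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Definition}[Theorem]{\sc Definition}
\numberwithin{equation}{section}

\def\qed{\hfill$\diamondsuit$\medskip}
\def\CB{{\mathcal B}}
\def\CH{{\mathcal H}}
\def\CK{{\mathcal K}}
\def\CL{{\mathcal L}}
\def\CM{{\mathcal M}}
\def\CP{{\mathcal P}}
\def\uA{{\underline A}}
\def\uB{{\underline B}}
\def\uR{{\underline R}}
\def\uS{{\underline S}}
\def\uT{{\underline T}}
\def\uV{{\underline V}}
\def\uW{{\underline W}}
\def\tA{{\underline{\tilde A}}}
\def\tS{{\underline{\tilde S}}}
\def\tV{{\underline{\tilde V}}}

\begin{document}

\begin{center}
{\bf\Large Comparing the two standard dilations\\[1mm]
of a commuting tuple: a short proof}

\vspace{5mm}
{\bf Claude. Autonomous unpublished manuscript}

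\vspace{8mm}
\underline{\bf Abstract}
\end{center}

\medskip
Bhat, Bhattacharyya and Dey proved that the standard commuting dilation of a
commuting row contraction can be recovered from its minimal isometric dilation
by passing to the maximal commuting piece. We give a short proof of this
theorem in full generality. Each of the two standard dilations maps
contractively into every dilation in its own class. This yields a contraction
in each direction between the tuples to be compared, and the two contractions
are mutually inverse. No splitting into pure and spherical parts is made, and
no model of the isometric dilation is used.

\section{Introduction}

The isometric dilation theorem of Sz.-Nagy has two standard extensions to
several operators. Both concern the following class of tuples.

\begin{Definition}{\em
Let $T_1,\ldots,T_n$ be bounded operators on a Hilbert space. We call
$\uT=(T_1,\ldots,T_n)$ a {\em row contraction\/} if $\sum_iT_iT_i^*\leq I$,
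and {\em commuting\/} if $T_iT_j=T_jT_i$ for all $i,j$.}
\end{Definition}

By the work of Frazho \cite{Fr}, Bunce \cite{Bu} and Popescu \cite{Po1}, every
row contraction has a unique {\em minimal isometric dilation}, made of
isometries with orthogonal ranges. A commuting row contraction also has a
{\em standard commuting dilation}, which goes back to Drury \cite{Dr},
M\"uller and Vasilescu \cite{MV}, and Arveson \cite{Ar}. The main theorem of
Bhat, Bhattacharyya and Dey \cite[Theorem 13]{BBD} identifies the second
dilation with the maximal commuting piece of the first.

Their proof splits the commuting dilation into a Fock space part and a
spherical unitary. The first part is treated using permutations of tensors,
and the second by a long computation in the Sch\"affer model of the isometric
dilation. A further argument shows that the dilation assembled from the two
parts is minimal. This scheme is followed in \cite{De2}, and Dey \cite{De1}
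adapted it to $q$-commuting tuples. Maximal pieces for other relations have
been studied by Bhat, Dey and Zacharias \cite{BDZ}, by Shalit and Solel
\cite{SS}, and by Popescu \cite{Po3}, who relates them to constrained
dilations of pure tuples. We know of no earlier proof of the full theorem
which avoids the splitting.

Here all these steps are replaced by one norm inequality, Lemma 7, used twice.
Section 2 contains the definitions and a remark on intertwiners. In Section 3
we recall how the two dilations are constructed and prove the theorem, using
only the facts that enter this construction. In Section 4 we deduce the case
of spherical unitaries, which was the hard step of \cite{BBD}, and observe
that the proof applies to other polynomial relations.

The ingredients, taken one at a time, are familiar. The language of pieces and
the parallel description of the two dilations come from \cite{BBD}.
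Proposition 4(ii) is used on Fock space by Davidson and Le
\cite[proof of Lemma 3.1]{DL}. Lemma 7 is the usual uniqueness argument for
Stinespring dilations followed by a compression; for pure commuting tuples a
related factorization through the minimal dilation appears in
\cite[Section 3]{BEKS}. What we add is the observation that the lemma can be
applied to the maximal commuting piece itself, before anything is known about
the structure of that piece, and that this finishes the proof.

Hilbert spaces are complex, subspaces are closed, and $P_\CH$ is the
orthogonal projection onto $\CH$. For a word
$\alpha=(\alpha_1,\ldots,\alpha_m)$ in the letters $1,\ldots,n$ we put
$|\alpha|=m$ and $\uT^\alpha=T_{\alpha_1}\cdots T_{\alpha_m}$, the empty word
giving $I$. The full Fock space
$\Gamma=\bigoplus_{m\geq0}(\mathbb C^n)^{\otimes m}$ has the orthonormal basis
$e^\alpha=e_{\alpha_1}\otimes\cdots\otimes e_{\alpha_m}$, the empty word
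giving the vacuum $\omega$. On it we have the tuple $\uV$ of creation
operators $V_ix=e_i\otimes x$. The subspace $\Gamma_s$ of symmetric tensors is
invariant under each $V_i^*$, and the compressions
$S_i=P_{\Gamma_s}V_i|_{\Gamma_s}$ form a commuting row contraction $\uS$. The
unital $C^*$-algebra generated by a tuple $\uA$ is written $C^*(\uA)$.

\section{Maximal Commuting Piece and Intertwiners}

\begin{Definition}{\em
Let $\uT$ and $\uW$ be $n$-tuples on $\CH$ and $\CK$, where $\CH\subseteq\CK$.
We say that $\uW$ is a {\em dilation\/} of $\uT$, or that $\uT$ is a
{\em piece\/} of $\uW$, if $W_i^*h=T_i^*h$ for all $h\in\CH$ and all $i$. The
dilation is {\em minimal\/} if the vectors $\uW^\alpha h$, $h\in\CH$, have
dense span in $\CK$.}
\end{Definition}

A dilation of a dilation of $\uT$ is again a dilation of $\uT$. If $\uW$
dilates $\uT$, then taking adjoints gives $P_\CH W_i=T_iP_\CH$, and hence
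\begin{equation}\label{compress}
P_\CH\uW^\alpha(\uW^\beta)^*h=\uT^\alpha(\uT^\beta)^*h
\qquad(h\in\CH)
\end{equation}
for all words $\alpha,\beta$.

Given $\uW$, consider the subspaces which are invariant under all the $W_i^*$
and on which these operators commute. Their closed linear span $\CL$ has the
same two properties, so it is the largest such subspace.

\begin{Definition}{\em
The {\em maximal commuting piece\/} of $\uW$ is the tuple $\uR$ on $\CL$
defined by $R_i^*=W_i^*|_\CL$.}
\end{Definition}

\begin{Proposition}
Let $\uW$ be a row contraction on $\CK$, with maximal commuting piece $\uR$ on
$\CL$.

{\rm(i)} The tuple $\uR$ is a commuting row contraction, and it dilates every
commuting piece of $\uW$.

{\rm(ii)} If $\uB$ is a commuting tuple on $\CM$ and $C:\CK\to\CM$ is a
bounded operator with $CW_i=B_iC$ for all $i$, then $C=CP_\CL$.
\end{Proposition}

\noindent{\sc Proof:} (i) The $R_i^*$ commute, and
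$\sum_i\|R_i^*x\|^2=\sum_i\|W_i^*x\|^2\leq\|x\|^2$ for $x\in\CL$. If $\uT$ on
$\CH$ is a commuting piece of $\uW$, then $\CH\subseteq\CL$ by maximality, and
$R_i^*h=W_i^*h=T_i^*h$ for $h\in\CH$.

(ii) Since $W_i^*C^*=C^*B_i^*$, the operators $W_i^*$ leave the closure of the
range of $C^*$ invariant and commute on it. By maximality $P_\CL C^*=C^*$.
\qed

\section{Commuting Tuples}

The two standard dilations come from a single construction. Let $\uA$ stand
for either $\uV$ or $\uS$. By a {\em $\uV$-admissible\/} tuple we mean any row
contraction, and by an {\em $\uS$-admissible\/} tuple we mean a commuting row
contraction. The construction rests on the following facts, due to Popescu
\cite{Po2} and Arveson \cite{Ar}. They are the facts quoted in \cite{BBD} in
order to define the dilations. For completeness their standard proofs are
recalled at the end of this Section.

\begin{Proposition}
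{\rm(a)} The operators $\uA^\alpha(\uA^\beta)^*$ have dense span in
$C^*(\uA)$.

{\rm(b)} For each $\uA$-admissible tuple $\uT$ on $\CH$ there is a unital
completely positive map $\phi_\uT:C^*(\uA)\to\CB(\CH)$, unique by {\rm(a)},
such that
$$\phi_\uT(\uA^\alpha(\uA^\beta)^*)=\uT^\alpha(\uT^\beta)^*
\quad\mbox{for all }\alpha,\beta.$$
\end{Proposition}

By Stinespring's theorem \cite{St} there is a unital $*$-representation $\pi$
of $C^*(\uA)$ on a space $\tilde\CH\supseteq\CH$ such that
$\phi_\uT(X)=P_\CH\pi(X)|_\CH$ and the vectors $\pi(X)h$, $h\in\CH$, have
dense span. It is unique up to a unitary fixing $\CH$ pointwise. Put
$\tilde A_i=\pi(A_i)$. Being a $*$-homomorphic image of $\uA$, the tuple $\tA$
is $\uA$-admissible. For $h\in\CH$ we have $P_\CH\tilde A_i^*h=T_i^*h$ and
$$\|\tilde A_i^*h\|^2=\langle h,\phi_\uT(A_iA_i^*)h\rangle=\|T_i^*h\|^2,$$
so $\tA$ dilates $\uT$. This dilation is minimal by (a), because
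$\pi(\uA^\alpha(\uA^\beta)^*)h=\tA^\alpha(\uT^\beta)^*h$.

For $\uA=\uV$ we obtain a tuple $\tV$ of isometries with orthogonal ranges,
the {\em minimal isometric dilation\/} of $\uT$. For $\uA=\uS$ we obtain a
tuple $\tS$, which is by definition the {\em standard commuting dilation\/} of
$\uT$.

\begin{Theorem}
{\rm(Main Theorem; \cite[Theorem 13]{BBD})} Let $\uT$ be a commuting row
contraction on $\CH$, with minimal isometric dilation $\tV$ on $\CK$ and
standard commuting dilation $\tS$ on $\CH_1$. Let $\uR$ on $\CL$ be the
maximal commuting piece of $\tV$. Then $\uR$ is a realization of $\tS$: there
is a unitary $U:\CH_1\to\CL$ with $Uh=h$ for $h\in\CH$ and $U\tilde S_i=R_iU$
for all $i$.
\end{Theorem}

We shall produce $U$ and its inverse separately, each of them as a
contraction. Both come from the next lemma.

\begin{Lemma}
Let $\uT$ on $\CH$ be $\uA$-admissible, and let $\tA$ on $\tilde\CH$ be the
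dilation constructed above. If $\uB$ on $\CM$ is any $\uA$-admissible dilation
of $\uT$, then there is a contraction $C:\tilde\CH\to\CM$ such that
$$C\tA^\alpha h=\uB^\alpha h\quad\mbox{for all }h\in\CH\mbox{ and all }\alpha.$$
Consequently $Ch=h$ for $h\in\CH$, and $C\tilde A_i=B_iC$ for all $i$.
\end{Lemma}

\noindent{\sc Proof:} Let $\pi$ and $\sigma$ be the Stinespring
representations of $\phi_\uT$ and $\phi_\uB$. The tuple
$(\sigma(A_1),\ldots,\sigma(A_n))$ dilates $\uB$, and therefore dilates $\uT$.
By (\ref{compress}) the equality
$$P_\CH\sigma(X)|_\CH=P_\CH\pi(X)|_\CH$$
holds for $X=\uA^\alpha(\uA^\beta)^*$. By Proposition 5(a) it holds on all of
$C^*(\uA)$, in particular for $X=(\uA^\alpha)^*\uA^\beta$. Thus
$\langle\sigma(\uA^\alpha)h,\sigma(\uA^\beta)k\rangle
=\langle\tA^\alpha h,\tA^\beta k\rangle$ for $h,k\in\CH$. So for any finite
family of vectors $h_\alpha\in\CH$,
$$\Big\|\sum_\alpha\uB^\alpha h_\alpha\Big\|
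=\Big\|P_\CM\sum_\alpha\sigma(\uA^\alpha)h_\alpha\Big\|
\leq\Big\|\sum_\alpha\sigma(\uA^\alpha)h_\alpha\Big\|
=\Big\|\sum_\alpha\tA^\alpha h_\alpha\Big\|.$$
As $\tA$ is minimal, $C$ is well defined and contractive on a dense set, and
it extends to $\tilde\CH$. The operators $C\tilde A_i$ and $B_iC$ agree on the
vectors $\tA^\alpha h$, so they are equal.
\qed

\noindent{\sc Proof of Theorem 6:} The tuple $\tS$ is a row contraction
dilating $\uT$. Lemma 7 with $\uA=\uV$ gives a contraction
$$C:\CK\to\CH_1,\qquad C\tV^\alpha h=\tS^\alpha h\quad(h\in\CH).$$
By Proposition 4(i), $\uR$ is a commuting row contraction dilating $\uT$.
Lemma 7 with $\uA=\uS$ gives a contraction
$$U:\CH_1\to\CL,\qquad U\tS^\alpha h=\uR^\alpha h=P_\CL\tV^\alpha h
\quad(h\in\CH),$$
where the last equality is (\ref{compress}). Since $C$ intertwines $\tV$ with
the commuting tuple $\tS$, Proposition 4(ii) shows that $CP_\CL=C$. Therefore
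$$UC\,\tV^\alpha h=P_\CL\tV^\alpha h,\qquad
CU\,\tS^\alpha h=CP_\CL\tV^\alpha h=\tS^\alpha h.$$
Both dilations are minimal, so $UC=P_\CL$ and $CU=I$. Hence $U$ is a
contraction with the contractive inverse $C|_\CL$, and so it is unitary. By
Lemma 7 it fixes $\CH$ pointwise and satisfies $U\tilde S_i=R_iU$.
\qed

It remains to recall the known arguments behind the construction of the two
dilations.

\medskip
\noindent{\sc Proof of Proposition 5:} (a) For $\uV$ this follows from
$V_i^*V_j=\delta_{ij}I$. For $\uS$, the vectors
$u_k=S_1^{k_1}\cdots S_n^{k_n}\omega$ form an orthogonal basis of $\Gamma_s$,
with $\|u_k\|^2=k_1!\cdots k_n!/m!$, where $m=\sum_ik_i$. Thus $S_i^*$ lowers
$k_i$ by one and multiplies by $k_i/m$, and it annihilates $u_k$ if $k_i=0$.
It follows that on the finite dimensional space of symmetric $m$-tensors
$$S_i^*S_j-S_jS_i^*=\frac{1}{m+1}(\delta_{ij}I-S_jS_i^*).$$
So these commutators are compact, and every word in the $S_i$ and $S_i^*$
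differs from some $\uS^\alpha(\uS^\beta)^*$ by a compact operator. Now
$I-\sum_iS_iS_i^*$ is the projection onto $\mathbb C\omega$, so the compact
operators are the closed span of the rank one operators
\begin{equation}\label{rankone}
\uS^\alpha\Big(I-\sum_iS_iS_i^*\Big)(\uS^\beta)^*.
\end{equation}
These lie in the span considered in (a).

(b) For $0<r<1$ put $\Delta_r=(I-r^2\sum_iT_iT_i^*)^{1/2}$ and
$$J_rh=\sum_\alpha e^\alpha\otimes r^{|\alpha|}\Delta_r(\uT^\alpha)^*h
\qquad(h\in\CH).$$
The words of length $m$ contribute $a_m-a_{m+1}$ to $\|J_rh\|^2$, where
$a_m=r^{2m}\sum_{|\alpha|=m}\|(\uT^\alpha)^*h\|^2\leq r^{2m}\|h\|^2$. Hence
$J_r:\CH\to\Gamma\otimes\CH$ is an isometry, and by its definition
$(V_i^*\otimes I)J_r=rJ_rT_i^*$. If $\uT$ is commuting, the range of $J_r$
lies in $\Gamma_s\otimes\CH$, where $V_i^*\otimes I$ agrees with
$S_i^*\otimes I$. In either case $X\mapsto J_r^*(X\otimes I)J_r$ is a unital
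completely positive map on $C^*(\uA)$ sending $\uA^\alpha(\uA^\beta)^*$ to
$r^{|\alpha|+|\beta|}\uT^\alpha(\uT^\beta)^*$. These maps are contractive, so
by (a) they converge pointwise in norm as $r\to1$. The limit is $\phi_\uT$.
\qed

\section{Spherical Unitaries and Other Relations}

A {\em spherical unitary\/} is a commuting tuple $\uT$ of normal operators
with $\sum_iT_iT_i^*=I$. In \cite{BBD} the Main Theorem is deduced from the
following special case, which is Theorem 15 there. The order can now be
reversed.

\begin{Corollary}
Every spherical unitary is the maximal commuting piece of its minimal
isometric dilation.
\end{Corollary}

\noindent{\sc Proof:} For such a tuple $\uT$ on $\CH$, the map $\phi_\uT$ on
$C^*(\uS)$ annihilates the operators (\ref{rankone}), hence all compact
operators. So
$\phi_\uT(S_i^*S_i)=\phi_\uT(S_iS_i^*)=T_iT_i^*=T_i^*T_i$, which gives
$\|\tilde S_ih\|=\|T_ih\|=\|P_\CH\tilde S_ih\|$ for $h\in\CH$. Thus $\CH$ is
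invariant under $\tS$, and $\CH_1=\CH$ by minimality. By Theorem 6,
$\CL=U\CH=\CH$.
\qed

Finally, let $\CP$ be any set of polynomials in $n$ noncommuting variables.
Call a row contraction $\uT$ a {\em $\CP$-tuple\/} if $p(\uT)=0$ for all
$p\in\CP$. As in \cite{BDZ, Po3}, the {\em maximal $\CP$-piece\/} of a row
contraction $\uW$ is its compression to the largest subspace which is
invariant under all the $W_i^*$ and annihilated by all the $p(\uW)^*$,
$p\in\CP$.

\begin{Theorem}
Let $\uA$ be a $\CP$-tuple for which {\rm(a)} and {\rm(b)} of Proposition 5
hold, the admissible tuples being the $\CP$-tuples. Let $\uT$ be a $\CP$-tuple
on $\CH$, and let $\pi$ be the minimal Stinespring representation of
$\phi_\uT$. Then the maximal $\CP$-piece of the minimal isometric dilation of
$\uT$ is equivalent to $(\pi(A_1),\ldots,\pi(A_n))$ by a unitary fixing $\CH$
pointwise.
\end{Theorem}

\noindent{\sc Proof:} Proposition 4 holds for $\CP$-tuples: in (i) use
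$p(\uR)^*=p(\uW)^*|_\CL$, and in (ii) use $p(\uW)^*C^*=C^*p(\uB)^*=0$. The
image of $\uA$ under a unital $*$-representation is a $\CP$-tuple. The proofs
of Lemma 7 and Theorem 6 now apply without change.
\qed

For the relations $T_jT_i=q_{ij}T_iT_j$ $(i<j)$ with $|q_{ij}|=1$, properties
(a) and (b) are the ones used to define the standard $q$-commuting dilation
(see \cite{BB} and \cite[Section 3]{De1}). So Theorem 9 also gives the main
theorem of \cite{De1}.

\end{document}
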